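\documentclass[10pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\sg{\bm{\sigma}\cdot\nabla}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cV{\mathcal{V}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Uniqueness of ground and excited states for a nucleon]{Uniqueness of ground states and of symmetric excited states for a relativistic mean-field model for nucleons in the nonrelativistic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the nonrelativistic limit of the $\sigma$-$\omega$ model for one nucleon, for which Esteban and Rota Nodari constructed a symmetric solution without nodes. For all admissible parameters and every $k\ge0$, we prove that there is, up to sign, exactly one symmetric solution with $k$ nodes, and that it is non-degenerate. We then remove the symmetry assumption. We show that the solution without nodes is the only solution of least action of the full spinor system, and that the energy has at most one minimizer of any given mass, up to translations and to the choice of a constant spinor. In particular, the spin symmetry is not broken, as conjectured by Lewin and Rota Nodari.
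\end{abstract}

\maketitle

\section{Introduction}

This article gives a complete description of the ground states and of the symmetric excited states of a mean-field model for a nucleon.

In the $\sigma$-$\omega$ model, a nucleon is a Dirac particle coupled to two meson fields, one attractive and one repulsive. In the nonrelativistic regime of nuclear physics both fields are large and they nearly cancel. Esteban and Rota Nodari \cite{ER1} formally derived the limiting system
\begin{equation}\label{eqdirac}
\left\{
\begin{aligned}
&i\sg\chi+|\chi|^2\varphi-a|\varphi|^2\varphi+b\varphi=0,\\
&-i\sg\varphi+\left(1-|\varphi|^2\right)\chi=0,
\end{aligned}
\right.
\end{equation}
where $\varphi,\chi:\R^3\to\C^2$ and $\bm\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. The parameter $a>0$ depends on the masses and on the coupling constants, while $b>0$ measures the binding energy. With $r=|\bm x|$, the ansatz
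$$
\varphi(\bm x)=g(r)\begin{pmatrix}1\\0\end{pmatrix},\qquad
\chi(\bm x)=if(r)\,\frac{\bm\sigma\cdot\bm x}{r}\begin{pmatrix}1\\0\end{pmatrix},
$$
with $f$ and $g$ real valued, reduces \eqref{eqdirac} to
\begin{equation}\label{eqrad}
\left\{\begin{aligned}
f'+\frac{2}{r}f&=g(f^2-a g^2+b),\\
g'&=f(1-g^2).
\end{aligned}\right.
\end{equation}
We denote by $(f_x,g_x)$ the solution with $f_x(0)=0$ and $g_x(0)=x$.

Nontrivial solutions tending to $(0,0)$ can only exist if $a>2b$. Under this condition, the main theorem of \cite{ER1} provides one such solution, with $f<0<g$ and exponential decay. Le Treust and Rota Nodari \cite{LTR} then constructed solutions with any number of nodes. Lewin and Rota Nodari \cite{LR1} proved that the positive solution is unique and non-degenerate, and gave its exact decay rate; see \cite{BLR} for other powers. Our first result classifies all the solutions, whatever their number of nodes.

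\begin{thm}\label{thmclass}
Let $a>2b>0$. There is a sequence $\sqrt{2b/a}<x_0<x_1<\cdots$, converging to $1$, with the following properties.
\begin{enumerate}
\item $(f_x,g_x)$ is global and tends to $(0,0)$ if and only if $x=0$ or $x=\pm x_k$ for some $k\ge0$.
\item Each of $f_{x_k}$ and $g_{x_k}$ has exactly $k$ zeros in $(0,+\infty)$, and for some $C_k>0$,
$$
\lim_{r\to+\infty}re^{\sqrt b\,r}\big(f_{x_k}(r),g_{x_k}(r)\big)=(-1)^kC_k\big(-\sqrt b,1\big).
$$
\item This solution is non-degenerate: the function $\partial_xg_x|_{x=x_k}$ has exactly $k+1$ zeros and is equivalent to $(-1)^{k+1}C_k'e^{\sqrt b\,r}/r$ at infinity, with $C'_k>0$.
\item If $x_{k-1}<x<x_k$, where $x_{-1}=0$, then $g_x$ has exactly $k$ zeros and $(f_x,g_x)$ tends to $\big(0,(-1)^k\sqrt{b/a}\big)$.
\end{enumerate}
\end{thm}

Next we ask whether the solution without nodes is the ground state of \eqref{eqdirac} when no ansatz is made. We fix $a$ and, following \cite{ER2}, we set
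$$
\cT(\varphi)=\int_{\R^3}\frac{|\sg\varphi|^2}{(1-|\varphi|^2)_+},\qquad X=\{\varphi\in H^1(\R^3,\C^2)\,;\ \cT(\varphi)<+\infty\},
$$
with the convention $0/0=0$. The energy and the action are
$$
\cE(\varphi)=\frac12\cT(\varphi)-\frac a4\int_{\R^3}|\varphi|^4,\qquad
\cS_b(\varphi)=\frac12\cT(\varphi)-\cV_b(\varphi),
$$
where $\cV_b(\varphi)=\int_{\R^3}\big(\frac a4|\varphi|^4-\frac b2|\varphi|^2\big)$. For $0<b<a/2$ we write $Q_b=g_{x_0}$ and
$$
\cO_b=\big\{Q_b(|\cdot-\,\bm x_0|)\,\bm e\ ;\ \bm x_0\in\R^3,\ \bm e\in\C^2,\ |\bm e|=1\big\}.
$$
We denote by $T(b)$ and $M(b)$ the values of $\cT(\varphi)$ and $\int|\varphi|^2$ on $\cO_b$. By a \emph{finite energy solution} of \eqref{eqdirac} we mean a solution with $\varphi,\chi\in\mathcal C^2\cap L^2$ and $|\varphi|<1$.

\begin{thm}\label{thmsym}
Let $a>2b>0$. For every $\varphi\in X\setminus\{0\}$,
\begin{equation}\label{eqsharp}
\cV_b(\varphi)\le\frac{\cT(\varphi)^3}{6\,T(b)^2},
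\end{equation}
with equality if and only if $\varphi(\tau\,\cdot)\in\cO_b$ for some $\tau>0$. Moreover, every nontrivial finite energy solution of \eqref{eqdirac} satisfies $\cS_b(\varphi)\ge T(b)/3$, with equality if and only if $\varphi\in\cO_b$.
\end{thm}

In the physical problem the mass is prescribed and $b$ is an unknown Lagrange multiplier. One is then led to
\begin{equation}\label{eqmin}
I(m)=\inf\Big\{\cE(\varphi)\ ;\ \varphi\in X,\ \int_{\R^3}|\varphi|^2=m\Big\}.
\end{equation}

\begin{thm}\label{thmmass}
Let $a>0$. There is a unique $b_*\in(0,a/2)$ such that $3b_*M(b_*)=2T(b_*)$. We have $M'>0$ on $[b_*,a/2)$, and $M$ maps this interval onto $[m_*,+\infty)$, where $m_*=M(b_*)$. Furthermore,
\begin{enumerate}
\item if $0<m<m_*$, then \eqref{eqmin} has no minimizer;
\item if $m\ge m_*$, the set of minimizers of \eqref{eqmin} is $\cO_b$, where $b$ is the unique point of $[b_*,a/2)$ such that $M(b)=m$.
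\end{enumerate}
\end{thm}

By scaling, $m_*$ is proportional to $a^{-3/2}$, so one may equivalently fix $m=1$ and vary $a$. In this form, the existence of minimizers above a threshold was proved in \cite{ER2}. It was conjectured in \cite[Section 1.1]{LR1} that they are radial functions multiplied by a constant spinor. Theorem \ref{thmmass} proves this conjecture. It also shows that the mass determines $b$. To our knowledge this is new even for the model without spin, since the uniqueness theorems of \cite{LR1,BLR} are stated at fixed $b$. For the corresponding question with two power nonlinearities, see \cite{KOPV,LR2,Luo}.

Theorem \ref{thmclass} is related to the uniqueness problem for nodal radial solutions of $\Delta u+F'(u)=0$. For pure powers this problem was solved by Tang \cite{Tang}, whose argument uses the inequality $uF''(u)>F'(u)$ for $u>0$. This inequality is false in our case. Cort\'azar, Garc\'ia-Huidobro and Yarur \cite{CGY} proved uniqueness in $\R^3$ when $(F/F')'\ge1/2$ on $\{F>0\}$, a condition which fails here if $b/a$ is small. For other nonlinearities with a second positive zero, uniqueness in $\R^3$ is obtained in part of the parameter range in \cite{CW,GJL}.

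Our proof of Theorem \ref{thmclass} follows the classical scheme of \cite{Coffman,McLeod}, based on the derivative of the solution with respect to its initial value. As in \cite{CGY}, the regions $F>0$ and $F<0$ are treated with different auxiliary functions, and the use of the quotient $F/F'$ goes back to Erbe and Tang \cite{ET}. The new ingredient is a pair of functions solving a cooperative linear system, for which $(F/F')'\ge1/4$ is enough. Theorem \ref{thmsym} combines the scalar theory of \cite{BL,LR1} with a new diamagnetic inequality for $\cT$. Theorem \ref{thmmass} relies on the monotonicity of $bM(b)/T(b)$, whose analogue for the cubic-quintic equation was conjectured in \cite{KOPV}.

The plan of the paper is the following. Section \ref{secaux} collects preliminary facts about \eqref{eqrad}. Theorem \ref{thmclass} is proved in Section \ref{secclass} and Theorem \ref{thmsym} in Section \ref{secsym}. In Section \ref{secmass} we establish some monotonicity properties of $Q_b$, from which we deduce Theorem \ref{thmmass}.

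\section{Conditions on the initial data and auxiliary results}\label{secaux}

From now on $a>2b>0$. By \cite[Proposition 2.1]{ER1}, $(f_x,g_x)$ cannot tend to $(0,0)$ if $|x|\ge1$. Since \eqref{eqrad} is odd, we only have to consider $x=\sin\alpha$ with $0<\alpha<\pi/2$. We use the change of unknown $g=\sin u$ introduced in \cite{LR1}. Let
$$
F(s)=\frac a4\sin^4s-\frac b2\sin^2s,\qquad \gamma=\arcsin\sqrt{\frac ba},\qquad\beta=\arcsin\sqrt{\frac{2b}a}.
$$
The function $F$ is even, decreasing on $[0,\gamma]$ and increasing on $[\gamma,\pi/2]$, and $F(0)=F(\beta)=0$. Let $u=u_\alpha$ be the solution of
\begin{equation}\label{equ}
u''+\frac2ru'+F'(u)=0,\qquad u(0)=\alpha,\quad u'(0)=0.
\end{equation}
It is global and smooth in $(r,\alpha)$, and $v=\partial_\alpha u$ solves
\begin{equation}\label{eqv}
v''+\frac2rv'+F''(u)v=0,\qquad v(0)=1,\quad v'(0)=0.
\end{equation}
The energy $H=\frac12u'^2+F(u)$ satisfies
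\begin{equation}\label{eqH}
H'=-\frac2ru'^2,\qquad (r^4H)'=4r^3F(u).
\end{equation}
In particular $H\le F(\alpha)<F(\pi/2)$. Hence $\sup|u|<\pi/2$, and $|u'|\le\Lambda$ for a constant $\Lambda$ independent of $\alpha$. A direct computation then gives
\begin{equation}\label{eqchange}
(f_x,g_x)=\Big(\frac{u'}{\cos u},\sin u\Big),\qquad\partial_xg_x=\frac{\cos u}{\cos\alpha}\,v.
\end{equation}
The zeros of $u$ are simple, and we denote their number by $N(\alpha)$.

By Ascoli's theorem, if $r_n\to+\infty$ and $\alpha_n\in(0,\pi/2)$, a subsequence of $u_{\alpha_n}(r_n+\cdot)$ converges in $\mathcal C^2_{\rm loc}(\R)$ to a solution of the conservative equation
\begin{equation}\label{eqcons}
U''+F'(U)=0,\qquad |U|\le\pi/2.
\end{equation}
The next two lemmas are of a standard type (compare \cite{ER1,LTR,Tang}). We define
$$
\cA=\{\alpha\in(0,\pi/2)\,;\ H(r)<0\text{ for some }r\},\qquad\cB=(0,\pi/2)\setminus\cA.
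$$

\begin{lem}\label{lemAB}
\begin{enumerate}
\item The set $\cA$ is open, and $N$ is finite and locally constant on it. If $\alpha\in\cA$, then $(u,u')\to((-1)^{N(\alpha)}\gamma,0)$.
\item If $\alpha\in\cB$, then $H>0$ on $[0,+\infty)$, $k=N(\alpha)$ is finite and $(u,u')\to(0,0)$. The function $u$ has exactly $k+1$ critical points $0=c_0<\dots<c_k$, and $(-1)^ju(c_j)>\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eqH}, $\int_1^\infty u'^2\,dr/r$ is finite. So there is a sequence $r_n\to+\infty$ such that $\int_{r_n}^{r_n+1}u'^2\to0$. Along a subsequence, $u(r_n+\cdot)$ converges to a constant solution of \eqref{eqcons}, which must be $0$ or $\pm\gamma$. Hence $H$ tends to $0$ or to $F(\gamma)=\min F$.

If $\alpha\in\cA$, the limit is $\min F$, and therefore $(u,u')\to(\pm\gamma,0)$. If $H(R)<0$, then $u$ has no zero in $[R,+\infty)$. This inequality and the number of zeros in $[0,R]$ are stable under small changes of $\alpha$, which proves (1).

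Let $\alpha\in\cB$, so that $H\to0$. If $H$ vanished somewhere, $u$ would be constant with $F(\alpha)=F'(\alpha)=0$, which is impossible. Thus $H>0$. At a critical point of $u$ we then have $|u|>\beta$ and $uu''<0$. So the critical points are isolated, and $u$ vanishes exactly once between two consecutive ones.

Suppose that there are infinitely many critical points $c_j\to+\infty$. Then $(-1)^ju(c_j+\cdot)$ converges to the solution $U$ of \eqref{eqcons} with $U(0)=\beta$ and $U'(0)=0$. It has zero energy, so $0<U<\beta$ on $\R\setminus\{0\}$. For large $j$, it follows that $u$ has no zero in $[c_j-2,c_j+2]$, that the intervals $I_j=[c_j-1,c_j+1]$ are disjoint, and that $|u|<\beta$ at their end points. Moreover, $\int_{I_j}r^3F(u)\,dr\to-\infty$. Every component of $\{|u|>\beta\}$ contains a critical point, so $F(u)\le0$ for large $r$ outside the intervals $I_j$. By \eqref{eqH}, $r^4H$ takes negative values, a contradiction.

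Hence there is a last critical point $c_k$, after which $u$ is strictly monotone. Its limit is $0$ by the first paragraph of the proof, and (2) follows.
\end{proof}

\begin{lem}\label{lemdecay}
Let $\alpha\in\cB$ and $k=N(\alpha)$. Then $re^{\sqrt b\,r}(u,u')\to(-1)^kC(1,-\sqrt b)$ for some $C>0$. Moreover, either $(v,v')=O(e^{-\sqrt b\,r})$, or $re^{-\sqrt b\,r}(v,v')\to C'(1,\sqrt b)$ for some $C'\ne0$.
\end{lem}

\begin{proof}
Since $-F'(u)/u\to b$, the maximum principle gives $u=O(e^{-\sqrt b\,r/2})$. Hence $ru$ and $rv$ solve equations of the form $U''=(b+q(r))U$ with $q$ integrable at infinity. By Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL}, such an equation has two solutions $U_\pm$ with $e^{\mp\sqrt b\,r}(U_\pm,U_\pm')\to(1,\pm\sqrt b)$. It is enough to expand $ru$ and $rv$ in the corresponding bases.
\end{proof}

\section{Existence and uniqueness of symmetric solutions}\label{secclass}

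In this section we prove Theorem \ref{thmclass}. We need the continuous odd function
$$
h(s)=\frac{4F(s)}{F'(s)}\quad\text{if }\beta\le|s|<\frac\pi2,\qquad h(s)=0\quad\text{if }|s|\le\beta.
$$

\begin{lem}\label{lemh}
We have $h'(s)>1$ for $\beta<|s|<\pi/2$. Moreover, if $\alpha\in\cB$, then
$$
G:=4H+\frac2rh(u)u'>0\quad\text{on }(0,+\infty).
$$
\end{lem}

\begin{proof}
With $t=a\sin^2s>2b$, we have $h(s)=\frac{t-2b}{t-b}\tan s$ and
$$
h'(s)=\frac{t-2b}{(t-b)\cos^2s}+\frac{2bt}{(t-b)^2}\ge\frac{t-2b}{t-b}+\frac{2bt}{(t-b)^2}=1+\frac{b(t+b)}{(t-b)^2}.
$$
Where $|u|\le\beta$, we have $G=4H>0$. Where $|u|>\beta$, \eqref{equ} and \eqref{eqH} give
$$
(r^3G)'=2r^2\big[(h'(u)-1)u'^2+2F(u)\big]>0.
$$
This concludes the proof, because $r^3G\ge0$ at the left end of each component of $\{|u|>\beta\}$.
\end{proof}

The proof of the theorem has three steps. The first one, which is the main one, shows that the Wronskian of $u'$ and $v$ does not vanish. In the second step we deduce the behavior of $v$ at infinity. In the third step we count the zeros of $u_\alpha$ as $\alpha$ increases.

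\medskip
\noindent\textit{Step $1$.} A cooperative system.

Let $\alpha\in\cB$. On $(0,+\infty)$ we define
$$
Y=u'v'+F'(u)v,\qquad D=u'v'-u''v=Y+\frac2ru'v,
$$
and
$$
Z=\begin{cases}
rY+h(u)v'&\text{if }|u|\ge\beta,\\[2pt]
rY-4F(u)\dfrac v{u'}=rD-4H\dfrac{v}{u'}&\text{if }|u|\le\beta.
\end{cases}
$$
Note that $u'^2\ge2H>0$ where $|u|\le\beta$. There are finitely many points at which $|u|=\beta$, and both formulas give $rY$ at these points. So $Z$ is continuous and piecewise $\mathcal C^1$.

\begin{lem}\label{lemcoop}
If $\alpha\in\cB$, then $D>0$ and $Z>0$ on $(0,+\infty)$.
\end{lem}

\begin{proof}
From \eqref{equ} and \eqref{eqv} we get $Y'=-4u'v'/r$. Since $r^3D=r^3Y+2r^2u'v$,
\begin{equation}\label{eqD}
(r^3D)'=3r^2Y-4r^2u'v'-2r^2F'(u)v+2r^2u'v'=r^2Y.
\end{equation}
Where $|u|>\beta$, differentiating $hF'=4F$ gives $3F'-hF''=(h'-1)F'$. Therefore
\begin{equation}\label{eqZ1}
(r^2Z)'=r^2\big[3Y-4u'v'+h'(u)u'v'-h(u)F''(u)v\big]=(h'(u)-1)\,r^2Y.
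\end{equation}
Where $|u|<\beta$, we use $(v/u')'=D/u'^2$ and find
\begin{equation}\label{eqZ2}
Z'=Y-4u'v'-4F'(u)v-\frac{4F(u)}{u'^2}D=-3Y-\frac{4F(u)}{u'^2}D.
\end{equation}
Next, in both regions,
\begin{equation}\label{eqY}
GY=4F(u)D+\frac2ru'^2Z.
\end{equation}
Indeed, the right hand side equals $4HY+\frac8rF(u)u'v+\frac2ru'^2(Z-rY)$. The last two terms cancel if $|u|\le\beta$, and their sum is $\frac2rh(u)u'Y$ if $|u|\ge\beta$.

Since $G>0$, we can use \eqref{eqY} to eliminate $Y$ from \eqref{eqD}--\eqref{eqZ2}. We obtain a linear system
$$
D'=p_1D+q_1Z,\qquad Z'=q_2D+p_2Z,
$$
whose coefficients are locally bounded on $(0,+\infty)$, with
$$
q_1=\frac{2u'^2}{r^2G},\qquad
q_2=\begin{cases}4F(u)\,(h'(u)-1)/G&\text{if }|u|>\beta,\\[2pt]
-4F(u)\,\big(3/G+1/u'^2\big)&\text{if }|u|<\beta.\end{cases}
$$
By Lemma \ref{lemh}, $q_1\ge0$ and $q_2\ge0$. As $\alpha>\beta$, we have $Y(0)=F'(\alpha)>0$. So \eqref{eqD} and \eqref{eqZ1} show that $D$ and $Z$ are positive for small $r>0$. As long as both are positive, $D'\ge p_1D$ and $Z'\ge p_2Z$. By Gronwall's lemma, neither of them can reach $0$.
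\end{proof}

\noindent\textit{Step $2$.} Non-degeneracy.

\begin{lem}\label{lemnondeg}
Let $\alpha\in\cB$ and $k=N(\alpha)$. Then $v$ has exactly $k+1$ zeros, and $re^{-\sqrt b\,r}(v,v')\to(-1)^{k+1}C'(1,\sqrt b)$ for some $C'>0$.
\end{lem}

\begin{proof}
For $j\ge1$ we have $F'(u(c_j))v(c_j)=D(c_j)>0$. Hence $v(c_j)$ has the sign $(-1)^j$, and this is also true for $j=0$. The quotient $v/u'$ is increasing on every interval where $u'\neq0$. So $v$ has exactly one zero in each $(c_{j-1},c_j)$, and at most one in $(c_k,+\infty)$.

Just after $c_k$ we have $v/u'<0$. Suppose that $v/u'\le0$ on all of $(c_k,+\infty)$. By \eqref{eqD}, $(r^2D)'=-2u'v\ge0$ there. Then, for large $r$, $(v/u')'\ge c/(ru')^2$ with $c>0$. The last quantity tends to $+\infty$, a contradiction. Thus $v$ has $k+1$ zeros, and $v/u'>0$ for large $r$.

For large $r$, \eqref{eqZ2} now gives
$$
(r^3Z)'=-4F(u)\Big(3r^2\frac v{u'}+r^3\frac D{u'^2}\Big)>0.
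$$
Consequently $r^4D\ge r^3Z\ge c>0$ near infinity. This excludes the first alternative of Lemma \ref{lemdecay}. Finally, $v$ has the sign of $u'$ near infinity, which is $(-1)^{k+1}$.
\end{proof}

\noindent\textit{Step $3$.} Conclusion and proof of Theorem \ref{thmclass}.

\begin{lem}\label{lemlocal}
Let $\bar\alpha\in\cB$ and $k=N(\bar\alpha)$. Every $\alpha\ne\bar\alpha$ close enough to $\bar\alpha$ belongs to $\cA$. Moreover, $N(\alpha)=k$ if $\alpha<\bar\alpha$, and $N(\alpha)=k+1$ if $\alpha>\bar\alpha$.
\end{lem}

\begin{proof}
In this proof we write $\bar u=(-1)^ku_{\bar\alpha}$, $u=(-1)^ku_\alpha$ and $d=u-\bar u$. Fix $\delta\in(0,\gamma)$ such that $F''<0$ on $[0,\delta]$. Choose $R$ so large that $0<\bar u<\delta$ and $\bar u'<0$ on $[R,+\infty)$, and that $v(R)$ and $v'(R)$ have the sign $(-1)^{k+1}$ at $\bar\alpha$.

If $\alpha$ is close to $\bar\alpha$, then $u$ has $k$ zeros in $[0,R]$, $0<u(R)<\delta$ and $u'(R)<0$. Moreover, $d(R)$ and $d'(R)$ have the sign of $\bar\alpha-\alpha$. As long as $0\le u\le\delta$, we have $(r^2d')'=r^2q(r)d$ with $q>0$. So $d$ and $d'$ keep their sign, and $|d|\ge|d(R)|$.

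Let $\alpha<\bar\alpha$. Then $u\ge d(R)>0$ as long as $u$ decreases. If it decreases on $[R,+\infty)$, it does not tend to $0$. Otherwise, $H<0$ at its first critical point after $R$. In both cases $\alpha\in\cA$ and $N(\alpha)=k$.

Let $\alpha>\bar\alpha$. Then $u'<0$ and $u\le\bar u-|d(R)|$ as long as $u\geq0$. So $u$ has a first zero $z_\alpha>R$, and $z_\alpha\to+\infty$ as $\alpha\to\bar\alpha$, by continuous dependence. Suppose that $\alpha\in\cB$, or that $u$ has a further zero. Then $u$ has a first critical point after $z_\alpha$, at which $H>0$ and hence $u<-\beta$. Thus $u$ decreases from $u(R)$ to $-\beta$ on some interval $[R,r_1]$, with $H(r_1)>0$. From \eqref{eqH} and $|u'|\le\Lambda$, we get
$$
0<r_1^4H(r_1)\le R^4F(\pi/2)-\frac{4z_\alpha^3}{\Lambda}\int_0^\beta|F(s)|\,ds.
$$
This is impossible when $\alpha$ is close to $\bar\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmclass}]
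We first check that $N(\alpha)\to+\infty$ as $\alpha\to\pi/2$. For $\alpha$ near $\pi/2$, there is $r_\alpha$ with $H(r_\alpha)=F(\pi/2)/2$. Since $u_\alpha\to\pi/2$ locally uniformly, $r_\alpha\to+\infty$. Every limit of $u_\alpha(r_\alpha+\cdot)$ solves \eqref{eqcons} with energy $F(\pi/2)/2$. Such a solution is periodic and has infinitely many simple zeros, which proves the claim.

By Lemmas \ref{lemAB} and \ref{lemlocal}, $\cB$ is closed in $(0,\pi/2)$, discrete, and contained in $(\beta,\pi/2)$. The function $N$ is constant on each component of $\cA$, and it vanishes on the first one because $H(0)<0$ for $\alpha<\beta$. Since $N$ is unbounded, $\cB$ is an infinite sequence $\alpha_0<\alpha_1<\cdots$ converging to $\pi/2$. By Lemma \ref{lemlocal} and induction, $N=k$ on $(\alpha_{k-1},\alpha_k]$, where $\alpha_{-1}=0$. We set $x_k=\sin\alpha_k$. All the statements now follow from \eqref{eqchange} and Lemmas \ref{lemAB}, \ref{lemdecay} and \ref{lemnondeg}.
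\end{proof}

\section{Symmetry of ground states}\label{secsym}

The difficulty in Theorem \ref{thmsym} is that $|\sg\varphi|$ does not control $|\nabla|\varphi||$ pointwise. We only have the identity
\begin{equation}\label{eqplanch}
\int_{\R^3}|\sg\psi|^2=\int_{\R^3}|\nabla\psi|^2,\qquad\psi\in H^1(\R^3,\C^2),
\end{equation}
which contains no weight. We apply it to $\varphi$ multiplied by a suitable function of $|\varphi|$. A rescaling of this kind is used, for another purpose, by Frank and Loss \cite{FL}. The bound $|\varphi|\le1$ below is already in \cite{ER2}.

\begin{prop}\label{propdia}
Let $\varphi\in X$. Then $|\varphi|\le1$ a.e., $u=\arcsin|\varphi|$ belongs to $H^1(\R^3)$, and
\begin{equation}\label{eqdia}
\cT(\varphi)\ge\int_{\R^3}|\nabla u|^2+\int_{\R^3}\big(|\nabla\varphi|^2-|\nabla|\varphi||^2\big).
\end{equation}
\end{prop}

\begin{proof}
Let $w:[0,+\infty)\to[1,+\infty)$ be bounded, non-decreasing and of class $\mathcal C^1$, and let $W(t)=\int_0^tw$. Then
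\begin{equation}\label{eqW}
t\le W(t)\le tw(t).
\end{equation}
We set $g=|\varphi|$ and $\psi=\theta(g^2)\varphi$, where $\theta(t)=\big(\int_0^1w(st)\,ds\big)^{1/2}=(W(t)/t)^{1/2}$. The map $\zeta\mapsto\theta(|\zeta|^2)\zeta$ is $\mathcal C^1$ on $\C^2\simeq\R^4$. Its differential is symmetric with eigenvalues $\theta$ and $w/\theta$, which are bounded. Hence $\psi\in H^1$.

The gradients of $\varphi$, $\psi$ and $g$ vanish a.e. on $\{g=0\}$. On $\{g>0\}$, let $q=\varphi/g$ and $q_j=(\partial_j\varphi-q\,\partial_jg)/g$. Then $\re\langle q,q_j\rangle=0$. Writing $w$ and $W$ for $w(g^2)$ and $W(g^2)$, we have by the chain rule
$$
\partial_j\varphi=q\,\partial_jg+g\,q_j,\qquad\partial_j\psi=\frac{wg}{\sqrt W}\,q\,\partial_jg+\sqrt W\,q_j.
$$
Let $\xi=\sum_j\sigma_jq_j$, $B=\sum_j|q_j|^2$ and $J=2g\re\langle(\sg g)q,\xi\rangle$. Since $|(\sg g)q|=|\nabla g|$,
$$
|\sg\varphi|^2=|\nabla g|^2+g^2|\xi|^2+J,\qquad|\sg\psi|^2-|\nabla\psi|^2=W\big(|\xi|^2-B\big)+wJ.
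$$
Eliminating $J$, we obtain
$$
w|\sg\varphi|^2=w|\nabla g|^2+(g^2w-W)|\xi|^2+WB+|\sg\psi|^2-|\nabla\psi|^2.
$$
We integrate this identity and use \eqref{eqplanch}, \eqref{eqW} and $g^2B=|\nabla\varphi|^2-|\nabla g|^2$. This gives
$$
\int w(g^2)|\sg\varphi|^2\ge\int w(g^2)|\nabla g|^2+\int\big(|\nabla\varphi|^2-|\nabla g|^2\big).
$$
Now we let $w(t)$ increase to $1/(1-t)_+$. By monotone convergence,
$$
\cT(\varphi)\ge\int\frac{|\nabla g|^2}{(1-g^2)_+}+\int\big(|\nabla\varphi|^2-|\nabla g|^2\big).
$$
In particular $\nabla g=0$ a.e. on $\{g\ge1\}$. So $(g-1)_+\in H^1$ has zero gradient, and it vanishes. Finally, for $0<\tau<1$ we have $|\nabla\arcsin(\tau g)|^2\le|\nabla g|^2/(1-g^2)_+$, and we conclude by letting $\tau\to1$.
\end{proof}

The scalar version of \eqref{eqsharp} is a consequence of known results.

\begin{lem}\label{lemscalar}
Let $u\in H^1(\R^3)\setminus\{0\}$ with $0\le u\le\pi/2$. Then
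$$
\int_{\R^3}F(u)\le\frac1{6T(b)^2}\Big(\int_{\R^3}|\nabla u|^2\Big)^3,
$$
with equality if and only if $\sin u=Q_b$ up to a translation and a dilation. Moreover, $\cV_b=T(b)/6$ on $\cO_b$.
\end{lem}

\begin{proof}
Let $\tilde F(s)=F(\min\{|s|,\pi/2\})$. Its derivative is continuous, odd and compactly supported, $\tilde F''(0)=-b<0$ and $\tilde F(\pi/2)>0$. Under these conditions, \cite[Theorem 2]{BL} states that $\int|\nabla u|^2$ attains its minimum on $\{u\in H^1(\R^3)\,;\int\tilde F(u)=1\}$. Equivalently, the dilation invariant quotient $\int\tilde F(u)/(\int|\nabla u|^2)^3$ attains a positive maximum. Replacing $u$ by $\min\{|u|,\pi/2\}$, we find a maximizer with values in $[0,\pi/2]$.

Let $u$ be any such maximizer, dilated so that $\int|\nabla u|^2=6\int F(u)$. Its Euler--Lagrange equation is $\Delta u+F'(u)=0$. So $u$ is smooth and tends to $0$ at infinity, and $0<u<\pi/2$ by the strong maximum principle. Such a solution is radial about some point, by the method of moving planes (\cite{GNN}, see \cite[Section 2.2]{LR1}). By Theorem \ref{thmclass}, $\sin u$ is a translate of $Q_b$. Hence $\int|\nabla u|^2=T(b)$ and $\int F(u)=T(b)/6$, and the lemma follows.
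\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsym}]
With $u=\arcsin|\varphi|$, we have $\cV_b(\varphi)=\int F(u)$. So \eqref{eqsharp} follows from Proposition \ref{propdia} and Lemma \ref{lemscalar}. Equality holds on $\cO_b$, and it is preserved by dilations. Conversely, if equality holds, then $|\varphi|=Q_b$ up to a translation and a dilation, and the last integral in \eqref{eqdia} vanishes. Since $|\varphi|$ is then smooth and positive, this integral equals $\int|\varphi|^2|\nabla(\varphi/|\varphi|)|^2$. Hence $\varphi/|\varphi|$ is constant.

Now let $(\varphi,\chi)$ be a nontrivial finite energy solution, and set $\eta=-i\chi$. Then
$$
\sg\varphi=(1-|\varphi|^2)\eta,\qquad\sg\eta=\big(|\eta|^2-a|\varphi|^2+b\big)\varphi.
$$
The first equation shows that $\varphi\in X\setminus\{0\}$. The density of the action,
$$
\ell=\frac{|\sg\varphi|^2}{2(1-|\varphi|^2)}-\frac a4|\varphi|^4+\frac b2|\varphi|^2,
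$$
satisfies
$$
\partial_k\ell=\re\langle\eta,\sg\partial_k\varphi\rangle+\re\langle\sg\eta,\partial_k\varphi\rangle=\sum_j\partial_j\re\langle\eta,\sigma_j\partial_k\varphi\rangle.
$$
The functions $\ell$ and $\langle\eta,\sigma_j\partial_k\varphi\rangle$ are integrable. We test this identity against the vector field $\zeta(\bm x/R)\,\bm x$, where $\zeta$ is a smooth cut-off equal to $1$ near $0$, and let $R\to+\infty$. We obtain the Pohozaev identity $3\cS_b(\varphi)=\cT(\varphi)$, that is, $\cV_b(\varphi)=\cT(\varphi)/6$.

By \eqref{eqsharp}, $\cT(\varphi)\ge T(b)$. In case of equality, $\varphi(\tau\,\cdot)\in\cO_b$ for some $\tau>0$. Since $\cT(\varphi(\tau\,\cdot))=\cT(\varphi)/\tau$, we have $\tau=1$.
\end{proof}

\section{Qualitative properties and uniqueness of ground states}\label{secmass}

In this section $a$ is fixed, $b$ varies in $(0,a/2)$, and $u=\arcsin Q_b$. Thus $u>0$, $u'<0$ and $H>0$ on $(0,+\infty)$. Integrals are taken over $\R^3$. Our aim is the following monotonicity property.

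\begin{prop}\label{propkappa}
The functions $T$ and $M$ are of class $\mathcal C^1$ on $(0,a/2)$, with $T'=\frac32M$. The function
$$
\kappa(b)=\frac{bT'(b)}{T(b)}=\frac{3bM(b)}{2T(b)}
$$
satisfies $\kappa'>0$ on $(0,a/2)$.
\end{prop}

To prove it, we introduce the positive functions of $r>0$
$$
\rho=\sin^2u,\qquad P=\sin u\cos u,\qquad y=-\frac{u'}P,\qquad\eps=\frac H\rho,
$$
and we set $K=\frac a2-y^2$. We have $F'(u)=(a\rho-b)P$ and $2\eps=(1-\rho)y^2+\frac a2\rho-b$. Together with \eqref{equ} and \eqref{eqH}, this gives
\begin{gather}
\rho'=-2\rho(1-\rho)y,\qquad 2(1-\rho)K=a-2b-4\eps,\label{eqrho}\\
y'+\frac2ry=a\rho-b+(1-2\rho)y^2=2\eps+\rho K,\label{eqy}\\
\eps'=-2(1-\rho)\,y\Big(\frac yr-\eps\Big).\label{eqeps}
\end{gather}

\begin{lem}\label{lemshape}
On $(0,+\infty)$ we have $\eps'\le0$, $a-2b-4\eps>0$ and $(y/r)'<0$.
\end{lem}

\begin{proof}
Let $\Omega=r^3\rho\,(y/r-\eps)=-r^2u'\tan u-r^3H$. It tends to $0$ at the origin and, by Lemma \ref{lemdecay}, at infinity. From \eqref{eqrho}--\eqref{eqeps},
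$$
\Omega'=r^2\rho\,\Gamma,\qquad\text{where }\Gamma=\rho K-\eps.
$$
Suppose that $\{\Omega<0\}$ is not empty, and consider one of its components. As $\Omega$ tends to $0$ at both ends, $\Gamma$ is negative at some point of this interval and positive at a later one. So the interval contains a point where $\Gamma=0$ and $\Gamma'\ge0$. At this point $\eps>y/r$, so that
$$
\eps'>0,\qquad K=\frac\eps\rho>0,\qquad y'=3\eps-\frac{2y}r>0.
$$
Therefore $\Gamma'=\rho'K-2\rho yy'-\eps'<0$, a contradiction. Hence $\Omega\ge0$, which means $\eps'\le0$. It follows that $4\eps\le4\eps(0)=a\rho(0)-2b<a-2b$, and that $K>0$.

Next, let $J=r^2(y-ry')=3r^2y-r^3(2\eps+\rho K)$. By \eqref{eqy},
$$
J'=-r^3\big(2\eps'+\rho'K-2\rho yy'\big).
$$
At a point $r>0$ where $J\le0$, we have $y'>0$ and hence $J'>0$. If such a point $r_1$ existed, the minimum of $J$ on $[0,r_1]$ would be attained in $(0,r_1]$, because $J(0)=0$. There we would have $J\le0$ and $J'\le0$, which is impossible. Thus $J>0$, that is, $(y/r)'<0$.
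\end{proof}

Let $L=\Delta+F''(u)$. It is a compact perturbation of the isomorphism $\Delta-b$ from $H^2_{\rm rad}(\R^3)$ to $L^2_{\rm rad}(\R^3)$. An element of its kernel is smooth, hence proportional to $v$, hence zero by Lemma \ref{lemnondeg}. So $L$ is invertible, and the implicit function theorem provides a $\mathcal C^1$ branch of solutions in $H^2_{\rm rad}$ for nearby values of $b$.

These solutions are positive. Indeed, such a solution $\tilde u$ is uniformly close to $u$, so it is small where it is negative. There $F'(\tilde u)/\tilde u<0$, and testing the equation against the negative part of $\tilde u$ shows that this part vanishes. By Theorem \ref{thmclass}, the branch coincides with $b\mapsto\arcsin Q_b$. Its derivative $\dot u=\partial_bu\in H^2_{\rm rad}$ solves $L\dot u=P$ and is smooth. We define
$$
z=2b\,\dot u-ru'\in H^2_{\rm rad}(\R^3).
$$
We have $\Delta P=-4Pu'^2-(1-2\rho)F'(u)$ and $F''(u)=(1-2\rho)(a\rho-b)+2aP^2$. Using also \eqref{eqrho}, we find
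\begin{equation}\label{eqL}
L(ru')=-2F'(u),\qquad Lz=2a\rho P,\qquad LP=4P^3K=2\rho P\,(a-2b-4\eps).
\end{equation}

\begin{lem}\label{lemz}
The quotient $z/P$ is non-decreasing on $(0,+\infty)$.
\end{lem}

\begin{proof}
By \eqref{eqL} and Lemma \ref{lemshape}, $LP>0$ and $Lz=\lambda\,LP$, where the function $\lambda=a/(a-2b-4\eps)$ is non-increasing. Consider the Wronskians
$$
W_0=r^2(vP'-Pv'),\qquad W_1=r^2(Pz'-zP'),\qquad W_2=r^2(vz'-zv').
$$
They vanish at $r=0$, they satisfy $zW_0+vW_1=PW_2$, and
$$
W_0'=r^2v\,LP,\qquad W_1'=r^2(\lambda P-z)\,LP,\qquad W_2'=\lambda W_0'.
$$
By Lemma \ref{lemnondeg}, $v$ changes sign exactly once. So $W_0$ first increases and then decreases. By Lemmas \ref{lemdecay} and \ref{lemnondeg}, it has a positive limit at infinity. Hence $W_0>0$ on $(0,+\infty)$.

It follows that $(\lambda W_0-W_2)'=\lambda'W_0\le0$, so that $\lambda W_0-W_2\le0$. Therefore
$$
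\Big(\frac{W_1}{W_0}\Big)'=\frac{r^2P\,LP}{W_0^2}\,(\lambda W_0-W_2)\le0.
$$
Since $P,z\in H^1(\R^3)$, the function $W_1$ is integrable on $(0,+\infty)$. So $W_1/W_0$ tends to $0$ along some sequence $r_n\to+\infty$. We conclude that $W_1\ge0$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propkappa}]
We have $T=\int|\nabla u|^2$ and $M=\int\rho$. Hence $T'=2\int F'(u)\dot u$ and $M'=2\int P\dot u$. Differentiating the identity $\int F(u)=T/6$, we get $T'/2-M/2=T'/6$, that is, $T'=\frac32M$. An integration by parts then gives
\begin{equation}\label{eqint}
\int F'(u)z=bT'+\frac T2>0,\qquad\int Pz=bM'+\frac32M.
\end{equation}
Let
$$
A_0=\int P^2,\qquad A_1=\int F'(u)P=\int(1-2\rho)\,u'^2.
$$
By \eqref{eqL}, $A_1=-\frac12\int ru'\,LP>0$.

We use Chebyshev's integral inequality twice. It states that
$$
\int d\mu\int\phi_1\phi_2\,d\mu\le\int\phi_1\,d\mu\int\phi_2\,d\mu
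$$
if $\mu$ has a positive density, $\phi_1$ is non-decreasing in $r$ and $\phi_2$ is non-increasing in $r$. The inequality is strict if both functions are strictly monotone.

First, we take $d\mu=P^2d\bm x$, $\phi_1=z/P$ and $\phi_2=a\rho-b$. By Lemma \ref{lemz},
\begin{equation}\label{eqcheb1}
A_0\int F'(u)z\le A_1\int Pz.
\end{equation}
In particular, $\int Pz>0$.

Second, we take $d\mu=-ru'P\,d\bm x=-\frac12r\rho'\,d\bm x$, $\phi_1=1-2\rho$ and $\phi_2=y/r$. Then $\phi_2\,d\mu=u'^2d\bm x$ and $\phi_1\,d\mu=-\frac12r(P^2)'d\bm x$. So $\int d\mu=\frac32M$ and $\int\phi_1\,d\mu=\frac32A_0$, and Lemma \ref{lemshape} yields
\begin{equation}\label{eqcheb2}
MA_1<A_0T.
\end{equation}
Combining \eqref{eqint}, \eqref{eqcheb1} and \eqref{eqcheb2}, we obtain
$$
bT'+\frac T2<\frac TM\Big(bM'+\frac32M\Big).
$$
This says exactly that $b\kappa'/\kappa=1+bM'/M-bT'/T$ is positive.
\end{proof}

We also need rough information at the ends of the interval. More precise asymptotics can be found in \cite{BLR}.

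\begin{lem}\label{lemends}
As $b\to0$, we have $T(b)\to0$ and $T(b)/b\to+\infty$. As $b\to a/2$, we have $T(b)\to+\infty$.
\end{lem}

\begin{proof}
Fix a real function $U\in\mathcal C_c^\infty(\R^3)$ with $\int(\frac a4U^4-\frac12U^2)>0$, and let $\varphi=\sqrt b\,U(\sqrt b\,\cdot)\,\bm e$ with $|\bm e|=1$. For small $b$ we have $\cT(\varphi)\le C\sqrt b$ and $\cV_b(\varphi)=c\sqrt b$ with $c>0$. So \eqref{eqsharp} gives $T(b)^2\le Cb$.

Next, for $0\le\rho\le1$,
$$
\frac a4\rho^2-\frac b2\rho\le\nu(b)\rho^3,\qquad\nu(b)=\min\Big\{\frac{a^2}{32\,b},\ \frac{a^2(a-2b)}{16\,b^2}\Big\}.
$$
The first bound is the arithmetic-geometric mean inequality. For the second one, the left hand side is at most $(a-2b)\rho/4$, and it is positive only if $\rho>2b/a$. Since $\rho\le u^2$, Sobolev's inequality gives $T/6=\int F(u)\le C\nu(b)T^3$. Thus $T(b)^2\ge c/\nu(b)$, which implies the two other limits.
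\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmass}]
By Lemma \ref{lemends}, $T(b)/b$ tends to $+\infty$ at both ends of $(0,a/2)$. Its derivative is $(\kappa-1)T/b^2$, and $\kappa$ is increasing. So $\kappa=1$ at a unique point $b_*$, and $T(b)/b$ is decreasing on $(0,b_*]$ and increasing on $[b_*,a/2)$. In particular,
\begin{equation}\label{eqTb}
\frac{T(b)}b\ge\frac32m_*,\quad\text{with equality only if }b=b_*.
\end{equation}
Since $M=\frac23\kappa\,T/b$ and $\kappa'>0$, we have $M'>0$ on $[b_*,a/2)$, and $M\to+\infty$ as $b\to a/2$.

Let $m>0$ and let $\varphi\in X$ have mass $m$. By Proposition \ref{propkappa} and Lemma \ref{lemends}, $T$ is a bijection from $(0,a/2)$ onto $(0,+\infty)$. We choose $b$ such that $T(b)=\cT(\varphi)$. Then Theorem \ref{thmsym} gives
\begin{equation}\label{eqlower}
\cE(\varphi)=\frac12T(b)-\cV_b(\varphi)-\frac{bm}2\ \ge\ E_m(b):=\frac{T(b)}3-\frac{bm}2,
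\end{equation}
with equality if and only if $\varphi\in\cO_b$.

If $m<m_*$, then $E_m>0$ by \eqref{eqTb}, and so $\cE(\varphi)>0$. On the other hand, if $\varphi$ is smooth and compactly supported, then $\cE(\tau^{3/2}\varphi(\tau\,\cdot))\to0$ as $\tau\to0$. Hence $I(m)=0$, and this infimum is not attained.

If $m\ge m_*$, let $b_m\in[b_*,a/2)$ be defined by $M(b_m)=m$. For $b<b_*$, \eqref{eqTb} gives
$$
E_m(b)>\frac b2(m_*-m)\ge\frac{b_*}2(m_*-m)=E_m(b_*).
$$
On $[b_*,a/2)$, the derivative $E_m'=(M-m)/2$ is increasing and vanishes at $b_m$. So $b_m$ is the only global minimum point of $E_m$ on $(0,a/2)$. The elements of $\cO_{b_m}$ have mass $m$ and energy $E_m(b_m)$. By \eqref{eqlower}, they are minimizers, and there are no others.
\end{proof}

\begin{rem*}
The proof shows that the elements of $\cO_b$ minimize the energy at their own mass if and only if $b\ge b_*$. It does not determine the number of critical points of $M$ in $(0,b_*)$, and we leave this question open.
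\end{rem*}

\begin{thebibliography}{99}

\bibitem{BLR}
Bahhi, M., Lampart, J., Rota~Nodari, S.
\newblock A quasi-linear Schr\"odinger equation for nucleons: existence, uniqueness and asymptotic behavior.
\newblock arXiv:2609.31139, 2026.

\bibitem{BL}
Berestycki, H., Lions, P.L.
\newblock Nonlinear scalar field equations. I. Existence of a ground state.
\newblock \emph{Arch. Rational Mech. Anal.}, 82, 313--345, 1983.

\bibitem{CW}
Chen, W., Wang, Z.
\newblock Uniqueness of radial bound states for an equation with an odd cubic-like nonlinearity.
\newblock arXiv:2610.34025, 2026.

\bibitem{CL}
Coddington, E.A., Levinson, N.
\newblock \emph{Theory of Ordinary Differential Equations}.
\newblock McGraw-Hill, New York, 1955.

\bibitem{Coffman}
Coffman, C.V.
\newblock Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions.
\newblock \emph{Arch. Rational Mech. Anal.}, 46, 81--95, 1972.

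\bibitem{CGY}
Cort\'azar, C., Garc\'ia-Huidobro, M., Yarur, C.S.
\newblock On the uniqueness of sign changing bound state solutions of a semilinear equation.
\newblock \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 28, 599--621, 2011.

\bibitem{ET}
Erbe, L., Tang, M.
\newblock Uniqueness theorems for positive radial solutions of quasilinear elliptic equations in a ball.
\newblock \emph{J. Differential Equations}, 138, 351--379, 1997.

\bibitem{ER1}
Esteban, M.J., Rota~Nodari, S.
\newblock Symmetric ground states for a stationary relativistic mean-field model for nucleons in the nonrelativistic limit.
\newblock \emph{Rev. Math. Phys.}, 24, 1250025, 2012.

\bibitem{ER2}
Esteban, M.J., Rota~Nodari, S.
\newblock Ground states for a stationary mean-field model for a nucleon.
\newblock \emph{Ann. Henri Poincar\'e}, 14, 1287--1303, 2013.

\bibitem{FL}
Frank, R.L., Loss, M.
\newblock A sharp criterion for zero modes of the Dirac equation.
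\newblock arXiv:2201.03610, 2022.

\bibitem{GNN}
Gidas, B., Ni, W.M., Nirenberg, L.
\newblock Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$.
\newblock In \emph{Mathematical Analysis and Applications, Part A}, 369--402. Academic Press, 1981.

\bibitem{GJL}
Guo, Y., Ji, W., Luo, Y.
\newblock Uniqueness of bound states for double-power scalar field equations.
\newblock arXiv:2610.15232, 2026.

\bibitem{KOPV}
Killip, R., Oh, T., Pocovnicu, O., Vi\c{s}an, M.
\newblock Solitons and scattering for the cubic-quintic nonlinear Schr\"odinger equation on $\R^3$.
\newblock \emph{Arch. Ration. Mech. Anal.}, 225, 469--548, 2017.

\bibitem{LTR}
Le~Treust, L., Rota~Nodari, S.
\newblock Symmetric excited states for a mean-field model for a nucleon.
\newblock \emph{J. Differential Equations}, 255, 3536--3563, 2013.

\bibitem{LR1}
Lewin, M., Rota~Nodari, S.
\newblock Uniqueness and non-degeneracy for a nuclear nonlinear Schr\"odinger equation.
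\newblock \emph{NoDEA Nonlinear Differential Equations Appl.}, 22, 673--698, 2015.

\bibitem{LR2}
Lewin, M., Rota~Nodari, S.
\newblock The double-power nonlinear Schr\"odinger equation and its generalizations: uniqueness, non-degeneracy and applications.
\newblock \emph{Calc. Var. Partial Differential Equations}, 59, 197, 2020.

\bibitem{Luo}
Luo, H.
\newblock Uniqueness of positive normalized solutions for the double-power nonlinear Schr\"odinger equation in $\R^3$.
\newblock arXiv:2611.38524, 2026.

\bibitem{McLeod}
McLeod, K.
\newblock Uniqueness of positive radial solutions of $\Delta u+f(u)=0$ in $\R^n$, II.
\newblock \emph{Trans. Amer. Math. Soc.}, 339, 495--505, 1993.

\bibitem{Tang}
Tang, M.
\newblock Uniqueness of bound states to $\Delta u-u+|u|^{p-1}u=0$ in $\R^n$, $n\ge3$.
\newblock \emph{Invent. Math.}, 2026. arXiv:2409.06915.

\end{thebibliography}

\end{document}
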